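# A partition ordinal α with α ↛ (α,4)², and the partition ordinals below ε₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Hajnal asked whether $\alpha\to(\alpha,3)^2$ implies $\alpha\to(\alpha,4)^2$. We show that it does not: $\alpha=\omega^{\omega^{\omega\cdot2}}$ is a counterexample. The same method decides the relation $\alpha\to(\alpha,3)^2$ for every previously open ordinal below $\varepsilon_0$ except $\omega^{\omega^3}$.

## 1. Introduction

The relation $\alpha\to(\alpha,m)^2$ says that every graph on the ordinal $\alpha$ has an independent set of order type $\alpha$ or a clique of size $m$. An infinite ordinal with $\alpha\to(\alpha,3)^2$ is a *partition ordinal*. Two problems of Erdős and Hajnal concern these ordinals; see [3] and its online edition.

**Problem A.** Does $\alpha\to(\alpha,3)^2$ imply $\alpha\to(\alpha,4)^2$?

**Problem B.** Which countable ordinals are partition ordinals? Erdős offered 1000 dollars for this problem.

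### Previous results

Specker [11] proved that $\omega^2\to(\omega^2,m)^2$ for all finite $m$, and that $\omega^n$ is not a partition ordinal for $3\le n<\omega$. Chang [2] proved that $\omega^\omega$ is a partition ordinal, and Milner extended his result to all finite $m$ (see [8]). Galvin and Larson [6] showed that every countable partition ordinal above $\omega^2$ has the form $\omega^{\omega^\beta}$.

Write $\beta=\beta_1+\dots+\beta_r$, where $\beta_1\ge\dots\ge\beta_r$ are *indecomposable*, that is, powers of $\omega$, possibly equal to $1$. We call these the *summands* of $\beta$. For countable $\alpha=\omega^{\omega^\beta}$ the best known results are as follows; see the survey [7].

- If $r=1$ or $r=2$, then $\alpha\to(\alpha,3)^2$ (Schipperus [10]).
- If $r=2$, then $\alpha\not\to(\alpha,5)^2$ (Larson [9], improving results of Darby [4] and Schipperus [10]).
- If $r=3$, then $\alpha\not\to(\alpha,4)^2$ (Darby, Schipperus).
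- If $r\ge4$, then $\alpha\not\to(\alpha,3)^2$ (Schipperus [10]).

Thus the implication from $3$ to $5$ was known to fail, but Problem A remained open. In Problem B the whole case $r=3$ remained open. The necessary condition $r\le 3$ is still the one used in the recent paper [5].

### New results

Recall that $\mu$ is an *$\varepsilon$-number* if $\omega^\mu=\mu$.

**Theorem 1.** *Let $\beta_1\ge\beta_2$ be countable indecomposable ordinals, where $\beta_2$ is infinite and not an $\varepsilon$-number. Then $\alpha=\omega^{\omega^{\beta_1+\beta_2}}$ satisfies $\alpha\not\to(\alpha,4)^2$.*

By Schipperus's theorem for $r=2$, each of these ordinals satisfies $\alpha\to(\alpha,3)^2$. So **the answer to Problem A is no**, and $\omega^{\omega^{\omega\cdot 2}}$ is a counterexample.

**Theorem 2.** *Let $\beta_1\ge\beta_2\ge\beta_3$ be countable indecomposable ordinals, where $\beta_1$ is infinite and not an $\varepsilon$-number. Then $\alpha=\omega^{\omega^{\beta_1+\beta_2+\beta_3}}$ satisfies $\alpha\not\to(\alpha,3)^2$.*

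For example, $\omega^{\omega^{\omega+2}}$ is not a partition ordinal. Theorem 2 covers every $\beta<\varepsilon_0$ with three summands other than $\beta=3$. Together with the results above, it gives the following.

**Corollary 3.** *Let $\omega\le\alpha<\varepsilon_0$ and $\alpha\ne\omega^{\omega^3}$. Then $\alpha$ is a partition ordinal if and only if $\alpha$ is $\omega$, $\omega^2$, or $\omega^{\omega^\beta}$ where $\beta$ has one or two summands.*

We do not solve Problem B completely. The cases that remain are $\beta=3$ and those $\beta$ with three summands whose largest summand is an $\varepsilon$-number.

### Method

We start from the idea behind the lower bounds of Boyland, Gasarch, Hurtig and Rust [1] for big Ramsey degrees below $\omega^\omega$, an idea with roots in [11]. They code ordinals by increasing tuples of integers and colour a set of ordinals by the way its tuples interleave. Each admissible interleaving occurs in every subset of full order type. The reason is that the coordinates can be chosen from left to right, each larger than all earlier ones, while the set of possible continuations keeps a large order type.

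From $\omega^\omega$ onwards the tuples have unbounded length, so one interleaves blocks of coordinates. Each block has an ordinal *height*. The interlacing patterns of Darby, Schipperus and Larson, on which ours are modelled, record which summand of $\beta$ each height falls in.

We also prescribe *inequalities between heights that fall in the same summand*. Sections 2 and 3 show that such inequalities cannot be avoided. Sections 4 and 5 give two patterns in which they exclude $K_4$ and $K_3$ respectively. The proofs of Theorems 1 and 2 are self-contained.

## 2. Unavoidable families of finite sets

For distinct ordinals $\xi,\eta$, let $d(\xi,\eta)$ be the largest exponent at which their Cantor normal forms have different coefficients. Since normal forms are compared lexicographically,

$$d(\xi,\zeta)=\max\{d(\xi,\eta),d(\eta,\zeta)\}\qquad\text{whenever }\xi>\eta>\zeta. \tag{1}$$

In this section finite sets are listed in decreasing order. The *gap sequence* of $E=\{\xi_1>\dots>\xi_k\}$ is
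$$d(\xi_1,\xi_2),\ \dots,\ d(\xi_{k-1},\xi_k).$$
For $k\ge2$ its largest term is $\operatorname{diam}E=d(\xi_1,\xi_k)$.

Throughout the paper, $E<F$ means that every element of $E$ is less than every element of $F$. To *append* a point to $F$ is to add an ordinal smaller than all elements of $F$.

**Definition.** Let $\theta$ be a limit ordinal and $\mathcal C$ a family of nonempty finite subsets of $\theta$. A finite subset of $\theta$ is *$\mathcal C$-free* if it contains no member of $\mathcal C$. The family $\mathcal C$ is *unavoidable in $\theta$* if there is a function $f$ from the $\mathcal C$-free sets into $\theta$ that strictly decreases whenever a point is appended and the set stays $\mathcal C$-free. We call $f$ a *witness*.

All values of a witness lie below $f(\emptyset)+1<\theta$. We will use two simple facts.

- The family of all $k$-element sets is unavoidable, with witness $k-|F|$.
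- If $\mathcal C$ is unavoidable and every member of $\mathcal C$ contains a member of $\mathcal C'$, then $\mathcal C'$ is unavoidable.

A *1-tower* is a two-element set. A *$(k+1)$-tower* is a union $E\cup E'$ of two $k$-towers $E>E'$ such that
$$\operatorname{diam}(E\cup E')>\max\{\operatorname{diam}E,\operatorname{diam}E'\}.$$
In that case (1) gives $d(\xi,\eta)=\operatorname{diam}(E\cup E')$ for all $\xi\in E$ and $\eta\in E'$.

**Lemma 4.** *Let $\mu$ be infinite and indecomposable, with $\mu<\omega^\mu$. For every $k\ge1$, the family of $k$-towers is unavoidable in $\omega^\mu$.*

*Proof.* Since $\mu$ is indecomposable, the ordinals below $\omega^\mu$ are closed under addition and multiplication. They include $\omega$ and $\mu$.

We use induction on $k$. The case $k=1$ was noted above. Let $f$ be a witness for $k$-towers, with values below $\kappa<\omega^\mu$.

Let $F$ contain no $(k+1)$-tower. Read $F$ in decreasing order and cut it into pieces
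$$F_1>\dots>F_m>F_*,$$
ending each $F_i$ as soon as it contains a $k$-tower. The remainder $F_*$ contains no $k$-tower and may be empty. Choose a $k$-tower $K_i\subseteq F_i$ by a rule depending only on $F_i$. Put
$$\delta_i=\operatorname{diam}K_i<\mu,\qquad \xi_i=\min K_i,$$
and let $c_i<\omega$ be the sum of the coefficients of $\xi_i$ at exponents $\ge\delta_i$.

For $i<j$ the set $K_i\cup K_j$ is not a $(k+1)$-tower, so
$$\operatorname{diam}(K_i\cup K_j)=\max\{\delta_i,\delta_j\}. \tag{2}$$
This has two consequences.

(a) *If $\delta_i<\delta_{i+1}$, then $\delta_{i+1}\le\delta_{i+2}\le\dots\le\delta_m$.* Indeed, for $i<j<m$, (1) and (2) give $\delta_j\le\max\{\delta_i,\delta_{j+1}\}$. So $\delta_j>\delta_i$ implies $\delta_{j+1}\ge\delta_j$, and we apply induction on $j$.

(b) *If $\delta_i\le\delta_{i+1}$, then $c_{i+1}<c_i$.* Indeed, (1) and (2) give $d(\xi_i,\xi_{i+1})=\delta_{i+1}$. So $\xi_{i+1}$ agrees with $\xi_i$ above the exponent $\delta_{i+1}$ and has a smaller coefficient at that exponent.

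Define
$$e_m=\begin{cases}\omega+\omega\cdot\mu&\text{if }m=0,\\ \omega+\omega\cdot\delta_m+c_m&\text{if }m\ge1\text{ and }\delta_1\ge\dots\ge\delta_m,\\ c_m&\text{otherwise.}\end{cases}$$
By (a) and (b), this ordinal strictly decreases whenever a further piece is completed.

Appending a point to $F$ either completes a piece, or extends $F_*$ and so decreases $f(F_*)$. Hence $F\mapsto\kappa\cdot e_m+f(F_*)$ is a witness for $(k+1)$-towers. Its values lie below $\omega^\mu$ by the closure properties above. ∎

Every ordinal below $\omega^{\mu+\nu}$ is uniquely $\omega^\mu q+r$ with $q<\omega^\nu$ and $r<\omega^\mu$. For two distinct such ordinals,
$$d(\omega^\mu q+r,\ \omega^\mu q'+r')=\begin{cases}d(r,r')<\mu&\text{if }q=q',\\ \mu+d(q,q')&\text{if }q\ne q'.\end{cases} \tag{3}$$
For families $\mathcal C$ in $\omega^\mu$ and $\mathcal D$ in $\omega^\nu$, let $\mathcal D[\mathcal C]$ consist of all sets
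$$\{\omega^\mu q+r: q\in D,\ r\in C_q\},\qquad\text{where }D\in\mathcal D\text{ and every }C_q\in\mathcal C.$$

**Lemma 5.** *Let $\mu,\nu>0$, with $\nu$ at most the smallest summand of $\mu$. If $\mathcal C$ is unavoidable in $\omega^\mu$ and $\mathcal D$ is unavoidable in $\omega^\nu$, then $\mathcal D[\mathcal C]$ is unavoidable in $\omega^{\mu+\nu}$.*

*Proof.* Let $f$ and $g$ be witnesses for $\mathcal C$ and $\mathcal D$, with values below $\kappa<\omega^\mu$ and $\lambda<\omega^\nu$ respectively. Choose $\mu'<\mu$ and $n<\omega$ with $\kappa\le\omega^{\mu'}n$. The hypothesis on $\nu$ gives $\mu'+\nu\le\mu$, so $\kappa\cdot\omega^\nu\le\omega^\mu$.

Let $F$ be nonempty and $\mathcal D[\mathcal C]$-free. Put
$$F_q=\{r<\omega^\mu:\omega^\mu q+r\in F\},\qquad G=\{q:F_q\text{ is not }\mathcal C\text{-free}\}.$$
Then $G$ is $\mathcal D$-free. Write $\min F=\omega^\mu q+r$ and define
$$e(F)=\begin{cases}\omega^\mu+r&\text{if }q\in G,\\ \kappa\cdot q+f(F_q)&\text{if }q\notin G.\end{cases}$$
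In the second case $e(F)<\omega^\mu$, and in both cases $e(F)<\omega^\mu\cdot2$. Set
$$h(F)=\omega^\mu\cdot2\cdot g(G)+e(F),\qquad h(\emptyset)=\omega^\mu\cdot2\cdot\lambda.$$
Then $h(F)<h(\emptyset)<\omega^{\mu+\nu}$.

Now append a point $\omega^\mu q'+r'$ to $F$, keeping the set $\mathcal D[\mathcal C]$-free. There are three cases.

- If $G$ changes, it gains a new least element, so $g(G)$ decreases.
- If $G$ is unchanged and $q'=q$, then $e$ decreases, because $r$ or $f(F_q)$, as appropriate, decreases.
- If $G$ is unchanged and $q'<q$, then $q'\notin G$. The new value of $e$ is below $\kappa\cdot(q'+1)\le\kappa\cdot q\le e(F)$.

So $h$ is a witness. ∎

## 3. Realizing interlacing patterns

Fix a countable $\beta>0$ and put $\gamma=\omega^\beta$. For each $0<\xi\le\gamma$, fix a nondecreasing sequence of ordinals $\xi[n]<\xi$ with $\sup_n(\xi[n]+1)=\xi$.

We define a tree $T$ of finite increasing sequences of natural numbers, together with ordinals $\rho(s)$ for $s\in T$. The root has $\rho(\emptyset)=\gamma$. If $\rho(s)>0$, the children of $s$ are the sequences $s^\frown n$ with $n$ greater than all entries of $s$, and
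$$\rho(s^\frown n)=\rho(s)[n].$$
If $\rho(s)=0$, then $s$ is a leaf. The tree has no infinite branch.

Order the set $L$ of leaves lexicographically. Since $\sum_{n\ge N}\omega^{\xi[n]}=\omega^\xi$ for every $N$, induction on $\rho(s)$ shows that the leaves extending $s$ have order type $\omega^{\rho(s)}$. In particular, $L$ has order type $\omega^\gamma=\omega^{\omega^\beta}$.

We regard each leaf $x$ as a finite set of integers, its *points*, and give each point a *label*. If $s^\frown n$ is an initial segment of $x$, the label of $n$ in $x$ is $d(\rho(s),\rho(s^\frown n))$. The *height* of a nonempty set of points of $x$ is its largest label. If $s\subsetneq t$ are initial segments of $x$, then (1) gives
$$\text{the height of }t\setminus s\text{ is }d(\rho(s),\rho(t)). \tag{4}$$

Let $n$ be odd. A pair $(x,y)$ of labelled finite sets of integers is *$n$-interlaced* if there are nonempty *blocks* $B_1<B_2<\dots<B_n$ with
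$$x=B_1\cup B_3\cup\dots\cup B_n,\qquad y=B_2\cup B_4\cup\dots\cup B_{n-1}.$$
Let $h_i$ be the height of $B_i$. The *outer sequence* of the pair is $h_3,h_5,\dots,h_{n-2}$, and its *inner sequence* is $h_4,h_6,\dots,h_{n-3}$.

**Proposition 6.** *Let $k\ge3$. Let $\mathcal C$ be a family of $k$-element sets and $\mathcal C'$ a family of $(k-1)$-element sets, both unavoidable in $\gamma$. Then every $X\subseteq L$ of order type $\omega^\gamma$ contains a $(2k+1)$-interlaced pair whose outer sequence is the gap sequence of a member of $\mathcal C$, and whose inner sequence is the gap sequence of a member of $\mathcal C'$.*

*Proof.* For $s\in T$, let $o(s)$ be the order type of the set of members of $X$ extending $s$. For $\eta>0$, call $s$ *$\eta$-critical* if $o(s)=\omega^\eta$ and $o(t)<\omega^\eta$ for every child $t$ of $s$. Call $s$ *critical* if it is $\eta$-critical for some $\eta>0$. The root is $\gamma$-critical.

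*Step 1: extending critical nodes.* Let $s$ be $\eta$-critical and $\eta'<\eta$. Then infinitely many children $t$ of $s$ satisfy $o(t)\ge\omega^{\eta'}$. Otherwise $o(s)$ would be at most a finite sum of ordinals below $\omega^\eta$ followed by $\omega^{\eta'}$, and this is less than $\omega^\eta$.

If $\eta'>0$ and $t$ is such a child, take a maximal extension $t'\supseteq t$ with $o(t')\ge\omega^{\eta'}$. It is not a leaf, and all its children have $o<\omega^{\eta'}$. Hence it is $\eta'$-critical. We have shown:

(∗) *If $s$ is $\eta$-critical and $N<\omega$, then $s$ has a proper extension in $X$ whose new entries all exceed $N$. For each $0<\eta'<\eta$, it also has an $\eta'$-critical proper extension whose new entries all exceed $N$.*

*Step 2: a game.* Put $s_0=\emptyset$. In round $i=1,\dots,k+1$, player I names an integer. Player II then plays a node $s_i\supsetneq s_{i-1}$ whose new entries all exceed that integer, and loses if unable to move. Player II wins if
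$$s_{k+1}\in X\quad\text{and}\quad\{\rho(s_1),\dots,\rho(s_k)\}\in\mathcal C.$$
We claim that II has a winning strategy.

Suppose not. The game has finite length, so I has a winning strategy. Let $N(\emptyset)$ be its first move. For $s\ne\emptyset$, let $N(s)$ bound its replies to all sequences of moves of II that end in $s$. There are only finitely many such sequences, since they consist of initial segments of $s$.

Call a chain $\emptyset=t_0\subsetneq t_1\subsetneq\dots\subsetneq t_m$ of critical nodes *fast* if, for each $i<m$, all entries of $t_{i+1}\setminus t_i$ exceed $N(t_i)$. Nodes are increasing sequences, so the entries of $t_j\setminus t_i$ then exceed $N(t_i)$ for all $j>i$.

For a fast chain, the set $F=\{\rho(t_1),\dots,\rho(t_m)\}$ is $\mathcal C$-free. Otherwise II could play the subchain corresponding to a member of $\mathcal C$, finish in $X$ by (∗), and defeat I's strategy.

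Let $f$ be a witness for $\mathcal C$. We show by induction on $\eta$ that $1+f(F)\ge\eta$ for every fast chain ending in an $\eta$-critical node. For each $0<\eta'<\eta$, (∗) extends the chain to a fast chain ending in an $\eta'$-critical node. Its set $F'$ is obtained by appending a point to $F$, so
$$1+f(F)>1+f(F')\ge\eta'.$$
Since also $1+f(F)>0$, we get $1+f(F)\ge\eta$.

At the root this gives $1+f(\emptyset)\ge\gamma$. That is impossible, because $f(\emptyset)<\gamma$ and $\gamma$ is a limit ordinal. The claim follows.

*Step 3: two games at once.* In the same way, II wins the corresponding $k$-round game for $\mathcal C'$. Play the two games alternately, beginning and ending with the game for $\mathcal C$. Let I always name the largest integer used so far (initially $0$), and let II follow the two winning strategies. The resulting leaves $x,y\in X$ are $(2k+1)$-interlaced. By (4), their outer and inner sequences are as required. ∎

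### Conventions for Sections 4 and 5

Each of the next two sections defines a relation $x\triangleright y$, meaning that $(x,y)$ is interlaced with certain conditions on the heights. We join two leaves by an edge if one is related to the other.

Write $\operatorname{sp}(x)=[\min x,\max x]$. If $x\triangleright y$, then $\operatorname{sp}(y)$ lies strictly inside $\operatorname{sp}(x)$. So every clique is linearly ordered by $\triangleright$. Its members are pairwise disjoint, so each of their points has an unambiguous label.

We exclude cliques among arbitrary labelled finite sets of integers. Both relations are invariant under reversing the order of the integers, so we may use this symmetry.

## 4. Proof of Theorem 1

Let $\beta=\beta_1+\beta_2$. Call a label or height *low* if it is below $\beta_1$, and *high* otherwise. A point is low or high according to its label.

Define $x\triangleright y$ to mean that $(x,y)$ is $13$-interlaced and:

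- $h_3,h_4,h_6,h_8,h_{10},h_{11}$ are low;
- $h_5,h_7,h_9$ are high, and $h_7>\max\{h_5,h_9\}$.

These conditions are invariant under $i\mapsto14-i$.

### There is no independent set of order type α

Let $\mathcal F$ be the family of five-element subsets of $\omega^{\beta_1}$, and $\mathcal D$ the family of $2$-towers in $\omega^{\beta_2}$. By Lemmas 4 and 5, $\mathcal D[\mathcal F]$ is unavoidable in $\gamma$.

Each member of $\mathcal D[\mathcal F]$ consists of four consecutive groups of five points. Take $2,1,1,2$ points from the four groups respectively. By (3), the resulting gap sequence is low, high, high, high, low, and its middle term is strictly the largest. This is what is required of the outer sequence. A single group has four low gaps, as required of the inner sequence.

So the six-element sets with a permitted outer gap sequence form an unavoidable family, and so do the five-element sets with a permitted inner gap sequence. By Proposition 6, every subset of $L$ of order type $\alpha$ contains an edge.

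### There is no clique of size 4

Suppose $e\triangleright f$, with blocks $B_1,\dots,B_{13}$. The five *landmarks* of $(e,f)$ are the following members of $e\cap\operatorname{sp}(f)$:

1. its first point;
2. its first high point;
3. its first point of largest label;
4. its last high point;
5. its last point.

They lie in $B_3,B_5,B_7,B_9,B_{11}$ respectively. So they are distinct, and $f$ has a point between any two consecutive landmarks.

Let $I(e,f)$ be the closed interval from the first landmark to the last. It contains no high point of $f$. Let $H(e,f)$ be the set of high points of $e$ in $\operatorname{sp}(f)$. This set is nonempty.

**Claim 1.** *Let $f\triangleright g$, and let $J\subseteq\operatorname{sp}(g)$ be an interval containing no high point of $f$. Then $J$ does not contain four disjoint intervals that each meet both $f$ and $g$.*

*Proof.* Otherwise $J$ meets at least five consecutive blocks of $(f,g)$, with indices between $2$ and $12$. It then wholly contains three consecutive blocks with indices between $3$ and $11$. One of these has index $5$, $7$ or $9$, and so contains a high point of $f$. ∎

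**Claim 2.** *Let $e\triangleright f\triangleright g$ and $e\triangleright g$. Then $I(e,f)\not\subseteq\operatorname{sp}(g)$. Moreover, either $H(f,g)<I(e,f)$ or $H(f,g)>I(e,f)$.*

*Proof.* If $I(e,f)\subseteq\operatorname{sp}(g)$, then $(e,f)$ and $(e,g)$ have the same landmarks. The four open intervals between them each meet both $f$ and $g$. This contradicts Claim 1 with $J=I(e,f)$.

The set $H(f,g)$ is contained in $\operatorname{sp}(g)$ and is disjoint from $I(e,f)$. By the first assertion, it cannot have points on both sides of $I(e,f)$. ∎

Now suppose that $x\triangleright y\triangleright z\triangleright w$ is a clique. By Claim 2 and symmetry, we may assume that $H(y,z)<I(x,y)$. Let $a_0<a_1$ be the first two landmarks of $(x,y)$, so that
$$H(y,z)<a_0. \tag{5}$$

Since $\emptyset\ne H(y,w)\subseteq H(y,z)$, we have $\min w<a_0$. Since $\emptyset\ne H(x,w)\subseteq H(x,y)$, we have $a_1<\max w$. Hence $a_0,a_1$ are also the first two landmarks of $(x,z)$ and of $(x,w)$. In particular,
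$$\text{each of }y,z,w\text{ has a point in }(a_0,a_1). \tag{6}$$

Apply Claim 2 to $x,z,w$. We have $\min w<a_0=\min I(x,z)$. So $H(z,w)>I(x,z)$ would give $I(x,z)\subseteq\operatorname{sp}(w)$, which is impossible. Therefore $H(z,w)<a_0$.

Apply Claim 2 to $y,z,w$. By (6), the interval $I(y,z)$ contains a point greater than $a_0$. Since $H(z,w)<a_0$, we must have
$$H(z,w)<I(y,z). \tag{7}$$

Let $t_0<t_1<t_2<t_3$ be the first four landmarks of $(y,z)$. By (5), $t_3<a_0$. By (7) and $a_1<\max w$, the interval $J=[t_0,a_1]$ is contained in $\operatorname{sp}(w)$ and contains no high point of $z$.

Since $t_0,\dots,t_3$ lie in $\operatorname{sp}(w)\subseteq\operatorname{sp}(z)$, they are also the first four landmarks of $(y,w)$. Together with (6), this shows that each of the four intervals
$$(t_0,t_1),\quad(t_1,t_2),\quad(t_2,t_3),\quad(a_0,a_1)$$
meets both $z$ and $w$. This contradicts Claim 1 and proves Theorem 1. ∎

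## 5. Proof of Theorem 2

Let $\beta=\beta_1+\beta_2+\beta_3$. Call a label or height *low* if it is below $\beta_1$, *medium* if it lies in $[\beta_1,\beta_1+\beta_2)$, and *high* otherwise.

Define $x\triangleright y$ to mean that $(x,y)$ is $21$-interlaced and:

- $h_{11}$ is high;
- $h_4,h_9,h_{13},h_{18}$ are medium;
- all other $h_i$ with $3\le i\le19$ are low;
- $h_5<h_3<h_7$ and $h_{17}<h_{19}<h_{15}$;
- $\max\{h_6,h_8\}<h_{10}$ and $\max\{h_{14},h_{16}\}<h_{12}$.

These conditions are invariant under $i\mapsto22-i$.

### There is no independent set of order type α

Let $\mathcal T$ be the family of $4$-towers in $\omega^{\beta_1}$. Let $\mathcal D$ be the family of three-element subsets of $\omega^{\beta_2}$, and $\mathcal E$ the family of two-element subsets of $\omega^{\beta_3}$. By Lemma 4 and two applications of Lemma 5, $\mathcal E[\mathcal D[\mathcal T]]$ is unavoidable in $\gamma$.

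By (3), each member of this family is a union of six $4$-towers $T_1>\dots>T_6$ of low diameter. The value of $d$ between $T_3$ and $T_4$ is high. Between any other two consecutive towers it is medium.

*The outer sequence.* Every $4$-tower contains a $3$-tower. The gap sequence $g_1,\dots,g_7$ of a $3$-tower satisfies $g_3<g_2<g_4$ and $g_5<g_6<g_4$. Take:

- four consecutive points of a $3$-tower in $T_2$, with gaps $g_2,g_3,g_4$;
- one point of $T_3$ and one point of $T_4$;
- four consecutive points of a $3$-tower in $T_5$, with gaps $g_4,g_5,g_6$.

The nine gaps of this set satisfy all the conditions on $h_3,h_5,\dots,h_{19}$.

*The inner sequence.* Split $T_2$ into its four $2$-towers $E_1>E_2>E_3>E_4$. Take one point of $T_1$, three of $E_1$, one of $E_2$, three of $E_3$, and one of $T_3$. The eight gaps of this set satisfy all the conditions on $h_4,h_6,\dots,h_{18}$.

As in Section 4, Proposition 6 now shows that every subset of $L$ of order type $\alpha$ contains an edge.

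### There is no triangle

Suppose that $x\triangleright y$, $x\triangleright z$ and $y\triangleright z$. We use the following notation.

| pair | blocks | heights | odd blocks lie in | even blocks lie in |
|---|---|---|---|---|
| $(x,y)$ | $P_i$ | $p_i$ | $x$ | $y$ |
| $(x,z)$ | $Q_i$ | $q_i$ | $x$ | $z$ |
| $(y,z)$ | $R_i$ | $r_i$ | $y$ | $z$ |

**Step 1.** The block $R_{11}$ contains a high point $u$ of $y$. The blocks $P_4,P_6,\dots,P_{18}$ contain no high point, so $u\in P_2\cup P_{20}$. By symmetry, assume that $u\in P_2$.

Then $\min y<\min z<u$, and $x$ has no point between $\min y$ and $u$. So $P_3$ and $Q_3$ both begin with the first point of $x$ after $u$.

Let $v$ be the first point of $x$ after $u$ that is not low, and let $w$ be the first high point of $x$ after $u$. Then
$$v\in P_9\cap Q_9,\qquad w\in P_{11}\cap Q_{11}.$$

**Step 2.** Choose a medium point $s\in Q_4$. It belongs to $z$ and comes after $u\in R_{11}$, so $s\in R_{18}\cup R_{20}$. We have
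$$s<v<P_{10}<w<Q_{12},$$
so $y$ has a point between $s$ and $\max z$. Therefore $s\in R_{18}$. Since $w<\max z$, it follows that
$$\text{every point of }y\text{ between }s\text{ and }w\text{ lies in }R_{19}. \tag{8}$$
In particular $P_{10}\subseteq R_{19}$, which gives
$$\max\{p_6,p_8\}<p_{10}\le r_{19}<r_{15}. \tag{9}$$

**Step 3.** Choose a medium point $t\in P_4$. Then $u<t<w$. Since $R_{19}$ has low height, (8) gives $t<s$. The blocks $R_{15}$ and $R_{17}$ also have low height, so $t\in R_{11}\cup R_{13}$.

Choose $t'\in R_{15}$ with label $r_{15}$. Then
$$t<R_{14}<t'<s<v,$$
so $t'\in P_4\cup P_6\cup P_8$. By (9), $t'\in P_4$. Thus $R_{14}$ lies between two points of $P_4$.

The set $R_{14}\subseteq z$ also lies between $\min Q_3=\min P_3$ and $s\in Q_4$. Hence $R_{14}\subseteq Q_4$. No point of $x$ lies between two points of $P_4$ or between two points of $Q_4$. So $P_4$ and $Q_4$ lie between the same two consecutive points of $x$. Consequently
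$$Q_3=P_3\qquad\text{and}\qquad s<P_5. \tag{10}$$

**Step 4.** By (10),
$$q_7>q_3=p_3>p_5.$$
Choose $v'\in Q_7$ with label $q_7$. It is a point of $x$ after $u$, and its label is too large for it to lie in $P_3$ or $P_5$. Hence $v'>P_6$. Using (10) again, we obtain
$$s<P_6<v'<Q_8<v<P_{10}<w.$$
By (8), both $P_6$ and $P_{10}$ are contained in the single block $R_{19}$. But the nonempty set $Q_8\subseteq z$ lies between them. This contradiction proves Theorem 2. ∎

## 6. The limit of the method

The hypothesis $\mu<\omega^\mu$ cannot be removed from Lemma 4. If $\mu$ is an $\varepsilon$-number, the set $\{\omega^\delta:\delta<\mu\}$ has order type $\omega^\mu$. All its finite subsets have strictly decreasing gap sequences, so it contains no $2$-tower. There are also no $2$-towers when $\mu=1$. This is why our argument leaves open the ordinal $\omega^{\omega^3}$ and the three-summand cases in which $\beta_1$ is an $\varepsilon$-number.
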